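\documentclass[11pt,leqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[top=30mm,bottom=30mm,left=25mm,right=25mm,a4paper]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\renewcommand\d{\partial}
\newcommand\R{\mathbf R}
\newcommand\uu{{\underline u}}
\newcommand\cC{{\mathcal C}}
\newcommand\cE{{\mathcal E}}
\newcommand\cL{{\mathcal L}}
\newcommand\eD{\mathrm e}
\newcommand\dD{\,\mathrm d}
\newcommand\Id{\mathrm{Id}}
\newcommand\dsm{\delta_{sm}}

\title[Convective stability along characteristics]
{Convective stability in scalar balance laws:\\ a proof along characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

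\begin{document}

\begin{abstract}
We give a short, self-contained proof of the classification, due to Gar\'enaux and Rodrigues, of convectively stable traveling waves of one-dimensional scalar balance laws, including the sharp decay rates. Along each characteristic, two quantities that together measure the perturbation and its derivative obey the same Riccati inequality, whose coefficient is controlled by its values at the zeros of the source. This replaces resolvent estimates, evolution systems and Duhamel formulas. The proof also shows that the classification must be amended in one borderline case, for which we determine the exact stability condition.

\vspace{0.5em}
\noindent{\bf Keywords:} scalar balance laws; traveling waves; convective stability; characteristics.

\vspace{0.5em}
\noindent{\bf AMS Subject Classifications:} 35B35, 35L02, 35L67, 35B40.
\end{abstract}

\maketitle

\tableofcontents

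\section{Introduction}

This note concerns the stability of traveling waves of scalar balance laws in weighted topologies. Its purpose is to derive the classification of Gar\'enaux and Rodrigues~\cite{GR}, together with the results of Duch\^ene and Rodrigues~\cite{DR1,DR2} on which it rests, from elementary facts about scalar differential equations.

\subsection{Overview of results}

Given smooth functions $f,g:\R\to\R$, we study
\begin{equation}\label{eq:main}
\d_tu+\d_x(f(u))=g(u)\,,\qquad t\geq0,\quad x\in\R,
\end{equation}
near a traveling wave $(t,x)\mapsto\uu(x-\sigma t)$. Solutions are bounded entropy solutions, about which we use two classical facts~\cite{Kruzhkov,Bressan}. They are determined by their initial data. A piecewise $\cC^1$ function is one of them if it solves~\eqref{eq:main} away from its jumps and its jumps satisfy the Rankine--Hugoniot and Oleinik conditions.

The limits $u_\pm$ of $\uu$ at $\pm\infty$ are its \emph{endstates}, called stable or unstable according as $g'(u_\pm)$ is negative or positive. A point $x_\star$ where $u_\star=\uu(x_\star)$ satisfies $f'(u_\star)=\sigma$ is a \emph{characteristic point}, and $u_\star$ is a \emph{characteristic value}. At a discontinuity $d$ we write $[A]_d=A(d^+)-A(d^-)$ and
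\[
\lambda_d:=\frac{[g(\uu)]_d}{[\uu]_d}\,.
\]

Without weights, it is shown in~\cite{DR1,DR2} that instability has three possible causes: an unstable endstate, a characteristic value with $g'(u_\star)<0$, or a discontinuity with $\lambda_d>0$. It is shown in~\cite{GR} that, except for constant waves, the first cause disappears when perturbations are required to decay fast enough, in the spirit of~\cite{Sattinger}. This is \emph{convective} stability. The main result, \cite[Theorem~3]{GR}, lists the convectively stable waves and describes the large-time behavior near them. We prove it as Theorem~\ref{th:classification}, including both the stability and the instability parts, at the spectral and nonlinear levels. The decay estimates of \cite[Theorems~1, 2, 4 and~5]{GR} are obtained in Corollary~\ref{c:rates} and Theorem~\ref{th:critical}.

One point of the statement has to be changed. The list of~\cite{GR} allows $\lambda_d=0$ at a discontinuity between two non-constant parts of the profile. Such waves are spectrally stable, but Example~\ref{ex} shows that they can be nonlinearly unstable for every weight. For them, Theorem~\ref{th:classification} gives a necessary and sufficient condition. For all other waves it is the statement of~\cite{GR}.

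\subsection{Ideas of the proof}

Let $F(u,v):=\int_0^1f'(\alpha u+(1-\alpha)v)\dD\alpha$ be the speed of a jump between $u$ and $v$. The waves under consideration are those of \cite[Definition~1]{GR}.

\begin{definition}\label{def:nd}
A wave is non-degenerate if $\uu$ is bounded and piecewise smooth, with a closed discrete set $D$ of discontinuities, and
\begin{itemize}
\item $f''(u_\star)\neq0$ at characteristic values;
\item for $d\in D$, $F(\uu(d^-),v)>F(v,\uu(d^+))$ for all $v$ in the closed segment with ends $\uu(d^\pm)$;
\item $g'(u_\pm)\neq0$ and $f'(u_\pm)\neq\sigma$ at endstates.
\end{itemize}
\end{definition}

The second item combines the strict Oleinik condition\footnote{We take it from \cite{DR2}. In \cite{GR} it is misprinted, with $f'$ in place of $f$.} with the Lax inequalities $f'(\uu(d^-))>\sigma>f'(\uu(d^+))$. It is an open condition on the two traces.

Passing to the moving frame and replacing $f(u)$ with $f(u)-\sigma u$, we assume from now on that $\sigma=0$. We set
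\[
a:=f'\,,\qquad G:=\frac ga\,,\qquad b:=a\,G'-a'\,G\,.
\]
The proof rests on the choice of the unknowns
\begin{equation}\label{eq:zr}
z:=\frac{u-\uu}{a(u)}\,,\qquad r:=\d_xu-G(u)\,.
\end{equation}
Along a characteristic, both satisfy $\dot q=b(u)\,q+O(q^2)$, while $\dot u=g(u)$. Since $u$ is then monotone in time, $\int|g(u)|\dD t$ is bounded. Hence, up to a bounded error, $\int b(u)\dD t$ only involves the values of $b$ at the zeros of $g$. This gives sharp rates at once for constant states, characteristic fronts and monostable fronts, with critical or supercritical weights.

By comparison, the proof in~\cite{GR} goes through resolvent bounds with adapted weights, three estimates on evolution systems, and separate Duhamel arguments for the different decay regimes. It takes stable constants from~\cite{DR1}, and characteristic fronts and instabilities from~\cite{DR2}.

We invoke no result of these three papers, but we borrow several ideas from them. Extending smooth parts and gluing them along Rankine--Hugoniot curves is the method of~\cite{DR1}. The instability mechanisms and the substance of Lemmas~\ref{l:profile} and~\ref{l:list} come from~\cite{DR2}. The unknown $r$ is a nonlinear version of the quantity $\d_xw-(\uu''/\uu')\,w$ used in the linear estimates of~\cite{GR}. Riccati equations along characteristics go back to Lax~\cite{Lax} and John~\cite{John}, and are a standard way to global classical solutions~\cite{Li}. Finally, the $L^\infty$ asymptotics of~\cite{Sinestrari,MS} for~\eqref{eq:main} rely on the generalized characteristics of~\cite{Dafermos}.

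\subsection{Scope and outline}

We work in one space dimension and do not revisit the multidimensional results of \cite[Section~4]{GR}. Section~\ref{s:blocks} treats the smooth parts of a profile. Section~\ref{s:general} states and proves the classification.

\section{Smooth blocks}\label{s:blocks}

\subsection{Notation and results}

We call \emph{portion} the restriction of a non-degenerate profile to a connected component of $\R\setminus D$.

\begin{lemma}\label{l:profile}
On each portion, $G$ is smooth near the range of $\uu$ and $\uu'=G(\uu)$. At a characteristic point, $(a(\uu))'=g'(u_\star)\neq0$.
\end{lemma}

\begin{proof}
Since $a(\uu)\uu'=g(\uu)$, the function $g$ vanishes at characteristic values. These are simple zeros of $a$, so $G$ is smooth. By continuity, $\uu'=G(\uu)$ holds outside the interior $Z$ of the set of characteristic points. On a component of $Z$, $\uu$ is a constant $u_\star$, so by non-degeneracy this component has an end $x_0$ inside the portion. There $G(u_\star)=\uu'(x_0)=0$. Then $\uu'=G(\uu)$ on a whole neighborhood of $x_0$, and by uniqueness $\uu\equiv u_\star$ there, which contradicts $x_0\notin Z$. Thus $Z$ is empty. Lastly, a portion with a characteristic point is not constant, so $G(u_\star)\neq0$, and at this point $(a(\uu))'=(a'G)(u_\star)=g'(u_\star)$.
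\end{proof}

A portion is therefore constant or strictly monotone. If it is non-constant and reaches $\pm\infty$, then $\pm G'(u_\pm)<0$ and $\uu',\uu''$ are $O(\eD^{-|G'(u_\pm)x|})$ there. The function $g$ vanishes on the closure of its range only at endstates and characteristic values, where
\begin{equation}\label{eq:b}
b(u_\pm)=(aG')(u_\pm)=g'(u_\pm)\,,\qquad b(u_\star)=-g'(u_\star)\,.
\end{equation}

Using $\uu'=G(\uu)$, we continue each portion slightly beyond its finite ends, to a closed interval $I$, and call the result a \emph{block}. By the Lax inequalities, $a(\uu)$ points out of $I$ at its finite ends. Leaving aside unstable constants on $\R$ and blocks having a characteristic value with $g'(u_\star)<0$, there are two kinds of blocks.

\smallskip
\emph{Damped blocks} are the stable constants and the blocks with a characteristic point. In the second case $a(\uu)$ can only cross zero upward. So the characteristic point is unique and, by~\eqref{eq:b}, the endstates are stable. We set $\Omega_c:=1$.

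\smallskip
\emph{Convective blocks} are the remaining ones. Up to the reflection $(x,f)\to(-x,-f)$ they satisfy $a(\uu)<0$, and up to a translation $I=\R$ or $I=[0,\infty)$. Then $g'(u_+)>0$, and $g'(u_-)<0$ if $I=\R$. With $x_\pm:=\max(\pm x,0)$, we set
\[
c:=|a(u_+)|\,,\qquad\kappa^+:=g'(u_+)/c\,,\qquad\Omega_c(x):=\eD^{-\kappa^+x_+}\,.
\]

In both cases, $\omega$ denotes the minimum of $|g'|$ over the stable endstates and characteristic values of the block.\footnote{For a convective half-line there is none and $\omega=+\infty$. In that case $\tau=t$ below, and $\eD^{-\omega(t-\tau)}$ is read as $1$.} We write $|v|_1:=|v|+|\d_xv|$ and $\|v\|_\Omega:=\sup|v|_1/\Omega$.

\begin{theorem}\label{th:blocks}
For a damped or convective block there exist positive $\delta_0$, $C$ and $\theta$ such that any $u_0\in\cC^1(I)$ with $E:=\|u_0-\uu\|_{\Omega_c}\leq\delta_0$ generates a $\cC^1$ solution $u$ on $\R_+\times I$ with the following property.
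\begin{enumerate}
\item In the damped case there is a shift $s$, $|s|\leq CE$, such that
\[
\|u(t,\cdot)-\uu(\cdot-s)\|_{\Omega_c}\leq C\,E\,\eD^{-\omega t}\,,\qquad t\geq0\,.
\]
\item In the convective case, for any $(t,x)$ there are $\xi\in I$ and $\tau\in[0,t]$ such that
\begin{gather}
\frac{|u-\uu|_1(t,x)}{\Omega_c(x)}\leq C\,\eD^{-\omega(t-\tau)}\,\frac{|u_0-\uu|_1(\xi)}{\Omega_c(\xi)}\,,\label{eq:pointwise}\\
\xi_+-x_+\geq\max(\theta\tau,\,c\tau-C)\,.\label{eq:foot}
\end{gather}
\end{enumerate}
\end{theorem}

\begin{corollary}\label{c:rates}
In the convective case, for any $\mu\geq1$,
\begin{equation}\label{eq:exp}
\|u(t,\cdot)-\uu\|_{\Omega_c^\mu}\leq C_\mu\,\|u_0-\uu\|_{\Omega_c^\mu}\,\eD^{-t\,\min(\omega,\,(\mu-1)\,g'(u_+))}\,.
\end{equation}
Moreover, with $m(R):=\sup_{\xi_+\geq R}|u_0-\uu|_1(\xi)/\Omega_c(\xi)$,
\begin{equation}\label{eq:tail}
\|u(t,\cdot)-\uu\|_{\Omega_c}\leq C\,\big(m(\theta t/2)+E\,\eD^{-\omega t/2}\big)\,.
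\end{equation}
\end{corollary}

\begin{proof}
By~\eqref{eq:foot}, $(\Omega_c(\xi)/\Omega_c(x))^{\mu-1}\leq C_\mu\eD^{-(\mu-1)g'(u_+)\tau}$. With~\eqref{eq:pointwise} this gives~\eqref{eq:exp}. For~\eqref{eq:tail}, distinguish $\tau\geq t/2$ from $\tau<t/2$.
\end{proof}

When $I=\R$, estimate~\eqref{eq:exp} is \cite[Theorem~1]{GR} with $\kappa=\mu\kappa^+$, and here smallness is needed only in the critical norm. Estimate~\eqref{eq:tail} contains \cite[Theorem~2]{GR}. Indeed its right-hand side tends to $0$ if $m$ does. If $m\leq E^{[\rho]}\rho$, with $\rho$ nonincreasing and bounded below by a decaying exponential, it is at most $C_\rho E^{[\rho]}\rho(\theta_\rho t)$.

\subsection{Estimates along characteristics}

Let $K$ be the closed $\varepsilon$-neighborhood of $\uu(I)$. We fix $\varepsilon$ so small that $G$ is smooth on $K$, that the zeros of $a$ and $g$ in $K$ lie in the closure of $\uu(I)$, and that at a finite end of $I$ the speed $a(u)$ points outward whenever $|u-\uu|\leq\varepsilon$. For a convective block on $\R$ we also require $\varepsilon<|\uu(0)-u_\pm|$.

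Consider a $\cC^1$ solution on $[0,T]\times I$ with $|u-\uu|\leq\varepsilon$. As the ends of $I$ are outflowing, each point $(t,x)$ lies on a characteristic $X$ issued from some $(0,\xi)$. With $V$ the value of $u$ on it,
\begin{equation}\label{eq:char}
\dot X=a(V)\,,\qquad\dot V=g(V)\,,\qquad(X,V)(0)=(\xi,u_0(\xi))\,.
\end{equation}
Along this curve $v:=u-\uu$ and $p:=\d_xu=\d_\xi V/\d_\xi X$ satisfy
\[
\dot v=a(u)\,(G(u)-G(\uu))\,,\qquad\dot p=g'(u)\,p-a'(u)\,p^2\,.
\]
Using $g=aG$, we obtain for the unknowns~\eqref{eq:zr}
\begin{equation}\label{eq:riccati}
\begin{aligned}
\dot z&=G(u)-G(\uu)-(a'G)(u)\,z=b(u)\,z+O(z^2)\,,\\
\dot r&=\big((aG')(u)-a'(u)\,p\big)\,r=b(u)\,r-a'(u)\,r^2\,.
\end{aligned}
\end{equation}
Here $z$ is defined unless $V\equiv u_\star$, and the constant in $O(z^2)$ depends only on $K$. Note that
\begin{equation}\label{eq:equiv}
|r|\leq C\,|v|_1\,,\qquad|v|_1\leq C\,(|v|+|r|)\,,\qquad|v|\leq C\,|z|\,.
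\end{equation}
Everything now depends on the growth factor
\[
B(t):=\exp\int_0^tb(V)\,.
\]

\begin{lemma}\label{l:riccati}
If $|\dot q-b(V)q|\leq Mq^2$ on $[0,t]$ and $2M|q(0)|\int_0^tB\leq1$, then $|q(t)|\leq2\,|q(0)|\,B(t)$.
\end{lemma}

\begin{proof}
Either $q\equiv0$ or $q$ never vanishes. In the second case the derivative of $B/|q|$ is bounded by $MB$, so that $B(t)/|q(t)|\geq1/(2|q(0)|)$.
\end{proof}

\begin{lemma}\label{l:growth}
Let $\tau=0$ for a damped block. For a convective block, let $\tau$ be the time spent by $X$ in $(0,\infty)$ before time $t$. Then, with $x=X(t)$ and constants depending only on the block,
\[
B(t)\leq C\,\frac{\Omega_c(x)}{\Omega_c(\xi)}\,\eD^{-\omega(t-\tau)}\,,\qquad\int_0^tB\leq\frac C{\Omega_c(\xi)}\,,
\]
and~\eqref{eq:foot} holds in the convective case.
\end{lemma}

\begin{proof}
Suppose that during $[t_1,t_2]$ the value $V$ stays in a compact interval $K'\subset K$, and let $h$ be smooth and nonpositive at the zeros of $g$ in $K'$. These zeros are simple, so $h\leq C|g|$ on $K'$. Since $V$ is monotone,
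\begin{equation}\label{eq:key}
\int_{t_1}^{t_2}h(V)\leq C\int_{t_1}^{t_2}|\dot V|\leq C\,|K|\,.
\end{equation}
For a damped block, by~\eqref{eq:b} this applies to $h=b+\omega$ and $K'=K$, and the lemma follows.

For a convective block, $\dot X\leq-\theta$ with $\theta:=\min_K|a|$, and $\xi_+-x_+=-\int_0^\tau a(V)\geq\theta\tau$. While $X>0$, the value $V$ stays in a fixed interval where $u_+$ is the only zero of $g$, and we apply~\eqref{eq:key} to $h=a+c$ and to $h=b+\kappa^+a$. While $X<0$ the same holds with $u_-$, and we take $h=b+\omega$. This gives
\[
c\tau\leq C+\xi_+-x_+\,,\qquad\int_0^\tau b(V)\leq C+\kappa^+(\xi_+-x_+)\,,\qquad\int_\tau^tb(V)\leq C-\omega(t-\tau)\,,
\]
hence~\eqref{eq:foot} and the bound on $B(t)$. Applied at an earlier time $t'$, that bound shows that $\Omega_c(\xi)B(t')$ is at most $C\eD^{-\kappa^+\theta(\tau-t')}$ if $t'\leq\tau$, and at most $C\eD^{-\omega(t'-\tau)}$ if $t'\geq\tau$. Integrating in $t'$ ends the proof.
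\end{proof}

\subsection{Nonlinear stability -- Proof of Theorem~\ref{th:blocks}}

A $\cC^1$ datum that is $\varepsilon/2$-close to $\uu$ in $W^{1,\infty}(I)$ generates a $\cC^1$ solution with $|u-\uu|\leq\varepsilon$ on a time interval of fixed length: extend it to $\R$, solve~\eqref{eq:char}, and restrict to $I$. It is thus enough to prove the estimates for a solution on $[0,T]\times I$ with $|u-\uu|\leq\varepsilon$. Indeed they imply $|u-\uu|_1\leq CE\leq\varepsilon/2$, so that the construction can be iterated.

If there is no characteristic point, $|a|$ is bounded below on $K$, so initially $|z|+|r|\leq C|u_0-\uu|_1\leq CE\,\Omega_c$. By~\eqref{eq:riccati} and Lemma~\ref{l:growth}, when $E$ is small Lemma~\ref{l:riccati} applies to $z$ and to $r$. With~\eqref{eq:equiv} it yields
\[
|u-\uu|_1(t,x)\leq C\,B(t)\,|u_0-\uu|_1(\xi)\,,
\]
and the bound on $B(t)$ gives the result, with $s=0$ in the damped case.

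If there is a characteristic point $x_\star$, then $\uu$ is strictly monotone and $\uu'(x_\star)\neq0$. So $u_0$ takes the value $u_\star$ at a single point $x_\star+s$, with $|s|\leq CE$, and for $n(x):=\min(1,|x-x_\star-s|)$ we have
\[
|a(u_0)|\geq n/C\,,\qquad|u_0-\uu(\cdot-s)|\leq C\,E\,n\,.
\]
Define $v$ and $z$ with $\uu(\cdot-s)$ in place of $\uu$, which does not affect~\eqref{eq:riccati} or~\eqref{eq:equiv}. Initially $|z|+|r|\leq CE$, and $v\equiv0$ on the only characteristic where $z$ is undefined. The two lemmas now give $|v|_1\leq CE\eD^{-\omega t}$.\hfill\qed

\begin{remark}
In~\cite{GR} the weighted perturbation and its weighted derivative are also taken uniformly continuous. This property is propagated. For fixed $t$, the map $\xi\mapsto X$ is bi-Lipschitz with bounded displacement, and $v$ and $r$ are multiplied along characteristics by bounded, uniformly continuous functions of $\xi$.
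\end{remark}

\section{General classification}\label{s:general}

\subsection{Framework and statement}

The following genericity assumption is that of~\cite{DR2,GR}.

\begin{assumption}\label{as}
The function $f'$ is injective on $\{\,u\,;\ g(u)=0,\ g'(u)\geq0\,\}$.
\end{assumption}

A \emph{weight} is a positive element $\Omega$ of $BUC^0(\R\setminus D)$, the space of bounded functions that are uniformly continuous on each component of $\R\setminus D$. As in~\cite{GR}, proximity to $\uu$ is measured by the space-modulated distance
\[
\dsm(u,\uu):=\inf_\Psi\big(\|u\circ\Psi-\uu\|_\Omega+\|\Psi'-1\|_\Omega\big)\,,
\]
where $\Psi$ runs over $\cC^1$ diffeomorphisms of $\R$ and the first norm is taken on $\R\setminus D$. The wave is \emph{nonlinearly stable} if $\sup_{t\geq0}\dsm(u(t,\cdot),\uu)\to0$ as $\dsm(u_0,\uu)\to0$. It is \emph{asymptotically} stable if in addition $\dsm(u(t,\cdot),\uu)\to0$ as $t\to\infty$ for nearby data.

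Linearizing~\eqref{eq:main} and the Rankine--Hugoniot conditions, with $y_d$ the displacement of $d$, leads to
\[
\cL\big(w,(y_d)_d\big):=\Big(Lw,\ \Big(\lambda_d\,y_d+\frac{[a(\uu)w]_d}{[\uu]_d}\Big)_d\Big)\,,
\]
where
\[
Lw:=-(a(\uu)w)'+g'(\uu)w=-a(\uu)\,\big(w'-G'(\uu)w\big)\,.
\]
It acts, with maximal domain, on $X_\Omega\times\ell^\infty(D)$, where $X_\Omega:=\{w\,;\ w/\Omega,\,w'/\Omega\in BUC^0(\R\setminus D)\}$. The wave is \emph{spectrally stable} if $\cL$ has no spectrum with positive real part. Either kind of stability is called \emph{convective} when it holds for some weight.

If $\uu_\ell$ and $\uu_r$ are the blocks to the left and to the right of $d\in D$, then
\[
S_d(y):=F(\uu_\ell(y),\uu_r(y))
\]
is the speed that the discontinuity would have if it were moved to $y$. Since $[f(\uu)]_d=0$ and $(f(\uu))'=g(\uu)$, we have $S_d(d)=0$ and $S_d'(d)=\lambda_d$. Now $g(\uu(d^\pm))$ vanishes only when the corresponding portion is constant. So if $\lambda_d=0$, either both portions are constant and $\uu$ is a \emph{Riemann shock}, or neither is and we call $d$ \emph{neutral}. We call $d$ \emph{trapping} if $(y-d)S_d(y)<0$ at points $y$ arbitrarily close to $d$ on each side. This is the case when $\lambda_d<0$.

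Finally, for a wave with endstates $u_\pm$, the critical weight is
\[
\Omega_c(x):=\exp(-\kappa^+x_+-\kappa^-x_-)\,,\qquad\kappa^\pm:=(g'(u_\pm))_+/|a(u_\pm)|\,.
\]
On each damped or convective block it is comparable with the weight of Section~\ref{s:blocks}.

\begin{theorem}\label{th:classification}
Under Assumption~\ref{as}, a non-degenerate wave is convectively spectrally stable if and only if it belongs to the following list.
\begin{enumerate}
\item A constant $u_\infty$ with $g'(u_\infty)<0$.
\item A smooth front without characteristic point. It is then monostable.
\item A smooth front with a single characteristic point, where $g'(u_\star)>0$. It is then bistable.
\item A wave with one or two discontinuities, each with $\lambda_d\leq0$, and at most one characteristic point.
\end{enumerate}
It is convectively nonlinearly stable if and only if it belongs to the list and its neutral discontinuities, if any, are trapping. In that case solutions starting near $\uu$ converge to nearby waves, and asymptotic stability holds if no discontinuity separates two non-constant portions. The stability statements hold for every weight $\Omega_c^\mu$ with $\mu>1$.
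\end{theorem}

The condition on neutral discontinuities is absent from \cite[Theorem~3]{GR}. It is not automatic.

\begin{example}\label{ex}
Take $f(u)=u^2/2$ and $g(u)=u\,G(u)$ with $G(u)=(u+2)(u-\frac12)$. Solve $\uu'=G(\uu)$ on each side of $0$ from $\uu(0^\mp)=\pm1$. This gives a non-degenerate standing wave, with $u_-=\frac12$, $u_+=-2$ and no characteristic point, and Assumption~\ref{as} holds. As $g(1)=g(-1)=\frac32$, the wave is of type~(4) and $0$ is neutral. Yet $S_0=(\uu_\ell+\uu_r)/2$ satisfies $S_0''(0)=\frac12\big((GG')(1)+(GG')(-1)\big)=3$. So $0$ is not trapping, and the wave is nonlinearly unstable for every weight.
\end{example}

The proof of Theorem~\ref{th:classification} begins with a reformulation of the list.

\begin{lemma}\label{l:list}
A wave belongs to the list if and only if it is not an unstable constant, has no characteristic value with $g'(u_\star)<0$, and has no discontinuity with $\lambda_d>0$.
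\end{lemma}

\begin{proof}
For the direct implication, only the sign of $g'(u_\star)$ in case~(4) needs checking. The portion containing $x_\star$ has a finite end, where $a(\uu)$ points outward. So the single zero of $a(\uu)$ is an upward crossing, and $g'(u_\star)>0$ by Lemma~\ref{l:profile}.

Conversely, under the three conditions every block is damped or convective. This gives (1)--(3) if $D$ is empty. Suppose that the two portions adjacent to some $d\in D$ both have a characteristic point. By Assumption~\ref{as} they share the value $u_\star$, hence their direction of monotonicity, so $u_\star$ lies between $\uu(d^-)$ and $\uu(d^+)$. On both, $g(\uu)$ has the sign of $\uu-u_\star$. Thus $\lambda_d>0$, which is excluded. On the other hand every bounded portion has a characteristic point, since $a(\uu)$ has opposite signs at its ends. Hence there are at most one characteristic point and at most two discontinuities.
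\end{proof}

\subsection{Instabilities}

Let $\Omega$ be any weight. By Lemma~\ref{l:list}, the three cases below prove all the instability claims.

\subsubsection*{Unstable constants}
Let $\gamma:=g'(u_\infty)>0$, so that $\gamma-L=a(u_\infty)\d_x$, and let $h$ be a test function with nonzero integral. If $\gamma-L$ were invertible, $(\gamma-L)^{-1}h$ would be a nonzero constant near one infinity and $(\gamma-L)^{-2}h$ would be unbounded. So $\gamma$ is in the spectrum.

A solution that starts from $u_\infty+sh$, $s\neq0$, and remains close to $u_\infty$ is bounded in $W^{1,\infty}$, hence classical for all times. But along a characteristic issued from a point where $h\neq0$, the equation $\dot V=g(V)$ drives it out of a fixed neighborhood of $u_\infty$.

\subsubsection*{Characteristic points with $g'(u_\star)<0$}
Set $\ell(w):=(w'-G'(\uu)w)(x_\star)$. As $a(\uu)$ vanishes at $x_\star$ with slope $g'(u_\star)$, the second expression of $L$ gives $\ell(Lw)=|g'(u_\star)|\,\ell(w)$. Thus $|g'(u_\star)|-\cL$ is not onto.

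Now start from $\uu+sh$ with $s>0$ small, where $h$ is a test function supported inside a small interval $J$ around $x_\star$, with $h(x_\star)=0$ and $a'(u_\star)h'(x_\star)<0$. Characteristics enter $J$ at both ends. So, as long as $\d_\xi X>0$, the solution equals $\uu$ outside $J$ and is given by~\eqref{eq:char} in $J$. On the characteristic $x=x_\star$, by~\eqref{eq:riccati}, $q:=-a'(u_\star)r$ solves $\dot q=|g'(u_\star)|q+q^2$ with $q(0)>0$, and blows up. Hence $\d_\xi X$ vanishes somewhere at a first time $T$. It cannot vanish together with $\d_\xi V$, so $\d_xu(T,\cdot)=\d_\xi V/\d_\xi X$ is unbounded on $J$ and $\dsm(u(T,\cdot),\uu)=+\infty$.

\subsubsection*{Discontinuities}
Each $\lambda_d$ is an eigenvalue of $\cL$, with $w=0$. This settles the spectral claim.

Assume now that $\lambda_d>0$, or that $D$ is finite and $d$ is neutral but not trapping. Up to a reflection, $\uu_\ell$ is not constant. For some small $\eta>0$, either $S_d\geq0$ on $[d,d+\eta]$ or $S_d\leq0$ on $[d-\eta,d]$. We treat the first case, as the second differs only by signs. The $\varphi$-derivative of $F(\uu_\ell(y-\varphi),\uu_r(y))$ at $(y,\varphi)=(d,0)$ is $g(\uu(d^-))/[\uu]_d\neq0$. So, reducing $\eta$, for all small $s$ of a suitable sign,
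\begin{equation}\label{eq:push}
F(\uu_\ell(y-\varphi),\uu_r(y))\geq S_d(y)+|\varphi|/C\qquad\text{when }|y-d|\leq\eta\text{ and }\varphi/s\in[0,1]\,.
\end{equation}

Take $u_0(x)=\uu(x-s\chi(x))$, where $\chi:\R\to[0,1]$ is smooth, equal to $1$ on $(-\infty,d-\eta]$ and to $0$ on $[d-\eta/2,\infty)$. Then $\dsm(u_0,\uu)=O(s)$. A function $\uu_\ell(x-\varphi(t,x))$ solves~\eqref{eq:main} when $\varphi$ is constant along its characteristics. These cross $[d-\eta,d+\eta]$ from left to right within a time $T$ independent of $s$, and for small $s$ they do not meet on the way. The data $\varphi(0,\cdot)=s\chi$ and $\varphi(\cdot,d-\eta)=s$ thus define $\varphi$ on this interval, with $\varphi/s\in[0,1]$, and $\varphi\equiv s$ for $t\geq T$.

The solution issued from $u_0$ equals $\uu(x-s)$ for $x\leq d-\eta$, then $\uu_\ell(x-\varphi)$ up to a discontinuity $\psi(t)$, then $\uu$. Here $\psi(0)=d$ and $\psi'=F(\uu_\ell(\psi-\varphi),\uu_r(\psi))$. By~\eqref{eq:push}, $\psi\geq d$, and $\psi'\geq|s|/C$ after time $T$, until $\psi$ reaches $d+\eta$. At that moment $u$ has a jump whose traces are within $O(s)$ of $(\uu_\ell,\uu_r)(d+\eta)$.

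If the wave were stable then, as $s\to0$, these traces would be within $o(1)$ of those of $\uu$ at some $d'\in D$. When $\lambda_d>0$ this is impossible, because $[f(\uu)]_{d'}=0$ whereas $S_d(d+\eta)>0$. When $D$ is finite, $\Psi$ must match the jumps in order, so $d'=d$. This is again impossible, because $\uu_\ell(d+\eta)\neq\uu_\ell(d)$.

\begin{remark}
If $S_d>0$ on $(d,d+\eta]$, as when $\lambda_d>0$ or in Example~\ref{ex}, one may take instead a nonzero $\chi$ compactly supported in $(d-\eta,d)$. It pushes $\psi$ strictly beyond $d$, after which $\psi'\geq S_d(\psi)>0$. These instabilities are thus caused by smooth, compactly supported perturbations.
\end{remark}

\subsection{Spectral stability}

Let the wave belong to the list, so that its blocks are damped or convective, and let $\Omega=\Omega_c^\mu$ with $\mu\geq1$. The operator $\cL$ is triangular and all $\lambda_d$ are nonpositive. It is therefore enough to show that $L$ generates a bounded semigroup on each portion.

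With $W:=\exp\int G'(\uu)$, the equation $\d_tw=Lw$ says that $w/W$ is transported at speed $a(\uu)$. This speed points outward at finite ends, so transport defines a strongly continuous semigroup on $X_\Omega$, with generator $L$. Along the characteristics of $\uu$, both $w/a(\uu)$ and $\d_xw-G'(\uu)w=W\d_x(w/W)$ solve $\dot q=b(\uu)q$, so they are multiplied by $B(t)$. If there is a characteristic point, we first subtract a multiple of the steady solution $\uu'$ to ensure $w(x_\star)=0$, which makes $w/a(\uu)$ bounded. By Lemma~\ref{l:growth} and $\Omega_c(\xi)\leq\Omega_c(x)$, we have $B(t)\leq C\,\Omega(x)/\Omega(\xi)$. Hence the semigroup is bounded.

\subsection{Locating discontinuities}\label{s:gluing}

We now prove nonlinear stability. Let the wave belong to the list, with all neutral discontinuities trapping, and let $\Omega=\Omega_c^\mu$ with $\mu>1$. Denote its blocks by $\uu_j$. Suppose that $\|u_0\circ\Psi_0-\uu\|_\Omega+\|\Psi_0'-1\|_\Omega\leq\delta$ with $\delta$ small. Translating $u_0$, we may assume $\Psi_0(0)=0$.

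\subsubsection*{Step 1: smooth parts}
For a convective block, let $s_j$ be the limit of $\Psi_0-\Id$ at its unstable end. It exists and is $O(\delta)$, since $\Omega$ decays exponentially there. For a damped block, let $s_j=0$. Then $h:=\Psi_0-\Id-s_j$ satisfies $|h|_1\leq C\delta\,\Omega$ near the unstable end and $|h|_1\leq C\delta(1+|x|)$ everywhere. As $\uu_j'$ and $\uu_j''$ decay exponentially, $\|\uu_j(\cdot+h)-\uu_j\|_\Omega\leq C\delta$. Composing with $\Psi_0^{-1}$, we get $\|u_0-\uu_j(\cdot-s_j)\|_\Omega\leq C\delta$ on the image of the $j$-th portion.

Extend this difference affinely beyond its finite ends, and apply Theorem~\ref{th:blocks} and~\eqref{eq:exp} to the translated block. For damped blocks, $s_j$ now denotes the shift given by Theorem~\ref{th:blocks}. We obtain classical solutions $u_j$ and $\omega'>0$ such that
\[
\cE(t):=\max_j\|u_j(t,\cdot)-\uu_j(\cdot-s_j)\|_\Omega\leq C\,\delta\,\eD^{-\omega't}\,,\qquad|s_j|\leq C\,\delta\,.
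\]

\subsubsection*{Step 2: gluing}
For $d\in D$, with adjacent blocks indexed by $\ell$ and $r$, solve
\begin{equation}\label{eq:RH}
\psi_d'=F(u_\ell(t,\psi_d),u_r(t,\psi_d))=\widetilde S_d(\psi_d)+O(\cE(t))\,,\qquad\psi_d(0)=\Psi_0(d)\,,
\end{equation}
where $\widetilde S_d(y):=F(\uu_\ell(y-s_\ell),\uu_r(y-s_r))$. Note that $\widetilde S_d-S_d=O(\delta)$ in $\cC^1$ near $d$. As long as each $\psi_d$ stays in a fixed small neighborhood of $d$, Oleinik's condition persists. Gluing the $u_j$ along the curves $\psi_d$ then gives the entropy solution issued from $u_0$.

\subsubsection*{Step 3: confinement and convergence}
For a Riemann shock $\widetilde S_d\equiv0$, so $\psi_d-d$ is $O(\delta)$ and has a limit. Otherwise $d$ is trapping. Pick $y_1<d<y_2$, as close to $d$ as we wish, with $S_d(y_1)>0>S_d(y_2)$. For small $\delta$, the right-hand side of~\eqref{eq:RH} is at all times positive at $y_1$ and negative at $y_2$. So $\psi_d$ stays in $(y_1,y_2)$.

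If $\liminf\psi_d<\limsup\psi_d$, then $\psi_d$ crosses every intermediate level in both directions at arbitrarily large times. Since $\cE\to0$, the function $\widetilde S_d$ vanishes at these levels. But then $|\psi_d'|\leq C\cE$ between them, and $\cE$ is integrable, a contradiction. So $\psi_d$ has a limit $\psi_d^\infty$, necessarily a zero of $\widetilde S_d$.

\subsubsection*{Step 4: conclusion}
With fixed cut-off functions, build $\Psi$ such that $\Psi'-1$ is compactly supported and $\Psi-\Id$ equals $\psi_d(t)-d$ near each $d$ and $s_j$ near the unstable end of each convective block. This gives
\[
\dsm(u(t,\cdot),\uu)\leq C\,\big(\delta+\max_d|\psi_d(t)-d|\big)\,,
\]
and stability follows from Step~3. Gluing the $\uu_j(\cdot-s_j)$ at the points $\psi_d^\infty$ produces a wave $\uu^\infty$, close to $\uu$ for the same reason. In the same way,
\[
\dsm(u(t,\cdot),\uu^\infty)\leq C\,\big(\cE(t)+\max_d|\psi_d(t)-\psi_d^\infty|\big)\longrightarrow0\,.
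\]

Suppose finally that no discontinuity separates two non-constant portions. Since bounded portions are never constant, at most one portion is non-constant. If there is none, $\uu^\infty$ is clearly a translate of $\uu$. If there is one, with shift $s$, then each $\lambda_d$ is negative, so $d+s$ is the only zero of $\widetilde S_d$ near $d$, and $\uu^\infty=\uu(\cdot-s)$. In both cases $\dsm(u(t,\cdot),\uu)\to0$. This completes the proof of Theorem~\ref{th:classification}.\hfill\qed

\subsection{Critical weights}

The same construction gives rates for discontinuous waves when $\Omega=\Omega_c$. For $u_0\in\cC^1(\R\setminus D)$ with $\cC^1$ one-sided extensions at $D$, set $E:=\|u_0-\uu\|_{\Omega_c}$. Let $m(R)$ be the supremum of $|u_0-\uu|_1/\Omega_c$ over those half-lines $\{\pm x\geq R\}$ for which $u_\pm$ is unstable, and $m=0$ if there is none.

\begin{theorem}\label{th:critical}
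Consider a wave of type~\textup{(4)} without neutral discontinuity. Assume that $E$ is small and, for a Riemann shock, that $\int_0^\infty m$ is small too. Then the construction of Section~\ref{s:gluing}, with $\Psi_0=\Id$ and $\Omega=\Omega_c$, is global. There are positive $C$ and $\theta$, depending only on the wave, such that with $\Lambda(t):=m(\theta t)+E\eD^{-\theta t}$,
\[
\cE(t)+|\psi_d'(t)|+|\psi_d''(t)|\leq C\,\Lambda(t)\,.
\]
For a Riemann shock $|\psi_d(t)-\psi_d^\infty|\leq C\int_t^\infty\Lambda$. Otherwise $|\psi_d(t)-\psi_d^\infty|\leq C\Lambda(t)$.
\end{theorem}

\begin{proof}
In Step~1 we use~\eqref{eq:tail} instead of~\eqref{eq:exp}, which gives $\cE\leq C\Lambda$. For a Riemann shock we integrate~\eqref{eq:RH}. Otherwise $\widetilde S_d'\leq\lambda_d/2<0$ near $d$, the function $\widetilde S_d$ has a zero $\psi_d^\infty=d+O(E)$, and~\eqref{eq:RH} yields
\[
|\psi_d(t)-\psi_d^\infty|\leq C\,E\,\eD^{\lambda_dt/2}+C\int_0^t\eD^{\lambda_d(t-t')/2}\,\Lambda(t')\dD t'\,.
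\]
Splitting the integral at $t/2$ and reducing $\theta$, we bound this by $C\Lambda(t)\leq CE$. In both cases $\psi_d$ stays near $d$. The bounds on $\psi_d'$ and $\psi_d''$ follow from~\eqref{eq:RH} and its time derivative, since $\d_tu_j=g(u_j)-a(u_j)\d_xu_j=O(\cE)$.
\end{proof}

When $D=\{0\}$, since $\uu_j'$ and $\uu_j''$ are $O(\Omega_c)$, and vanish for a Riemann shock, it follows that
\[
\|u(t,\cdot+\psi_0(t))-\uu^\infty(\cdot+\psi_0^\infty)\|_{\Omega_c}\leq C\,\Lambda(t)\,,\qquad\|\uu^\infty(\cdot+\psi_0^\infty)-\uu\|_{\Omega_c}\leq C\,E\,.
\]
Bounding $\Lambda$ as after Corollary~\ref{c:rates}, one recovers the estimates of \cite[Theorems~4 and~5]{GR}.

\end{document}
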